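# Asymptotic dimension of amalgams and HNN extensions: a proof by cutting twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Dranishnikov proved that amalgams and HNN extensions of groups of asymptotic dimension at most $n$ have asymptotic dimension at most $2n+1$. We give a short proof from the definition, consisting of one recolouring lemma applied twice. It uses no union theorem, no fibring theorem and no induction. It also gives the sharp bound of Dranishnikov, Mackay–Sisto and Tselekidis.

## 1. Introduction

Bell and Dranishnikov [1, Theorems 5, 7, 8] proved the following. Here $A$ and $B$ are finitely generated groups of asymptotic dimension at most $n$, and the subgroup $C$ is arbitrary.

* **(A)** Every amalgam satisfies $\operatorname{asdim}(A*_CB)\le 2n+1$.
* **(B)** Every HNN extension satisfies $\operatorname{asdim}(A*_C)\le 2n+1$.
* **(C)** Davis' reflection construction preserves finiteness of asymptotic dimension.

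**Previous work.** Their proof of (A) and (B) has three parts:

1. an infinite and a finite union theorem;
2. an induction on distance in the Bass–Serre tree, which applies the union theorems at each level to handle the part of the group lying over a ball;
3. a fibring theorem, together with the fact that trees have asymptotic dimension at most 1.

The most economical later treatment I know, Guentner's [9, Theorem 7.6], also rests on union and fibring theorems. The bound was improved to $n+1$ in [2], and sharp fibring theorems appear in [3, 4]. The best known bounds are

$$\operatorname{asdim}(A*_CB)\le\max\{\operatorname{asdim}A,\ \operatorname{asdim}B,\ \operatorname{asdim}C+1\},\tag{I}$$

$$\operatorname{asdim}(A*_C)\le\max\{\operatorname{asdim}A,\ \operatorname{asdim}C+1\}.\tag{II}$$

Inequality (I) is due to Dranishnikov [6]. Inequality (II) is due to Mackay–Sisto [11, Theorem A.1] and to Tselekidis [13], who also treats finite graphs of groups. Hamann [10] gives a version for quasi-transitive graphs. These results still depend on parts 1 and 2. They replace part 3 by Dranishnikov's Partition Theorem.

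We prove the following form of these results.

**Main Theorem.** *Let $n\ge1$ and let a group $G$ act on a tree. Suppose that vertex stabilisers have asymptotic dimension at most $n$, and that stabilisers of oriented edges have asymptotic dimension at most $n-1$. Then $\operatorname{asdim}G\le n$.*

Applied to the Bass–Serre tree [12], this gives (I) and (II). Since $\operatorname{asdim}C\le\operatorname{asdim}A$, it gives (A) and (B) with $n+1$ in place of $2n+1$.

**What is new.** The contribution is the proof. We cut the space along thick walls parallel to the edge spaces, and recolour the walls so that no monochromatic chain crosses one. The walls must be far apart, and there are two ways to arrange this.

* Over a subtree of bounded depth, keep every wall, but push the walls at depth $k$ a distance proportional to $k$ away from the root.
* Over the whole tree, keep only the walls at widely spaced depths.

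The first cut replaces parts 1 and 2 above, and the second replaces part 3. The same lemma handles both. To colour the space at a given scale, we use the hypotheses at only three scales, whereas the induction in part 2 needs a new scale at every level.

**Borrowed ideas.** The second cut is essentially the one in [6]. The last paragraph of the proof of the lemma is the two-scale argument of [1, Proposition 2], in the language of chains used in [4]. The recolouring rule is a discrete form of the staircase triangulation of a prism, which is used for mapping cylinders in [2]. Working with a tree of spaces is standard; see [9, 10].

Sections 2–4 contain the complete proof of the Main Theorem. Section 5 deduces (C) and the versions of (A) in [1] with infinitely many factors.

## 2. Definitions

An *$r$-chain* in a metric space is a finite sequence of points with consecutive distances at most $r$. An *$(r,D)$-colouring* of a set is a colouring in which every monochromatic $r$-chain in that set has diameter at most $D$. Subsets always carry the restricted metric.

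A family of metric spaces has $\operatorname{asdim}\le n$ if for every integer $r\ge1$ there is an integer $D$ such that every member has an $(r,D)$-colouring with $n+1$ colours. For one space this is Gromov's definition [8]: the maximal monochromatic $r$-chain-connected sets form the required cover. Pulling back colourings shows that it is a coarse invariant.

We will use the following observation.

**(N)** *If a family of subsets has $\operatorname{asdim}\le n$, then for each fixed $R$ so does the family of all subsets of their $R$-neighbourhoods.*

Indeed, take an $(r+2R,D)$-colouring of a member. Give each point of its neighbourhood the colour of a point of the member within distance $R$. This is an $(r,D+2R)$-colouring.

Finitely generated groups carry word metrics. For an arbitrary group, $\operatorname{asdim}$ is the supremum over its finitely generated subgroups [7]. For a subgroup $H$ of a finitely generated group, this agrees with the dimension of $H$ in the restricted metric. The reason is that an $r$-chain in $H$ stays in one left coset of the subgroup generated by the finitely many elements of $H$ of length at most $r$.

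## 3. Cutting twice

Let $X$ be the vertex set of a connected graph with its path metric. Edges may have any positive integer lengths. Let $T$ be a tree, and let $p\colon X\to T$ send adjacent vertices to equal or adjacent vertices.

The *vertex spaces* are the sets $X_v=p^{-1}(v)$. For an oriented edge $uv$ of $T$, the *edge space* $X_{uv}$ is the set of points of $X_u$ that have a neighbour in $X_v$.

**Theorem 1.** *Let $n\ge1$. If the family of vertex spaces has $\operatorname{asdim}\le n$ and the family of edge spaces has $\operatorname{asdim}\le n-1$, then $\operatorname{asdim}X\le n$.*

Root $T$ at a vertex of $p(X)$. Write $|v|$ for the depth of $v$, and $u\ge v$ if $v$ lies on the path from the root to $u$. Define the *cone* $C_v=\bigcup_{u\ge v}X_u$. If $v$ has parent $v'$, put

$$E_v=X_{v'v},\qquad \delta_v(x)=d(x,X\setminus C_v).$$

The function $\delta_v$ is 1-Lipschitz and is positive exactly on $C_v$. A path can leave $C_v$ only by stepping into $E_v$, and each step changes the depth by at most one. Hence

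$$\delta_v(x)=d(x,E_v)\qquad(x\in C_v),\tag{1}$$

$$\delta_v(x)\ge\delta_u(x)+|u|-|v|\qquad(u\ge v,\ x\in C_u).\tag{2}$$

**Cuts.** Fix $r\ge1$ and put $w=(n+2)r$. Let $o\in T$ and $Y\subset C_o$. A *cut* of $Y$ consists of a set $V$ of vertices $v>o$ and numbers $a_v\ge r$, for $v\in V$, such that

$$a_u+|u|\ \ge\ a_v+|v|+w\qquad\text{whenever } u>v \text{ in } V.\tag{3}$$

Its *walls* are the sets

$$W_v=\{x\in Y:\ a_v<\delta_v(x)\le a_v+(n+1)r\},\qquad v\in V.$$

Assign each point $x\in Y$ outside the walls to the deepest $v\in V$ with $\delta_v(x)>a_v$, or to $o$ if there is none. This is well defined, because all such $v$ satisfy $v\le p(x)$. The points assigned to $v$ form the *room* $Y_v\subset C_v$.

**Lemma.** *Suppose that every wall has an $(r,D)$-colouring with $n$ colours, and that every room has a $(D+2r,D')$-colouring with $n+1$ colours. Then $Y$ has an $(r,\,D'+2D+2r)$-colouring with $n+1$ colours.*

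*Proof.* First, distinct walls are more than $r$ apart. Let $x\in W_u$ and $y\in W_v$, where $u\ne v$ and $|u|\ge|v|$. If $u>v$, then (2) and (3) give $\delta_v(x)>a_v+w\ge\delta_v(y)+r$. Otherwise $y\notin C_u$, while $\delta_u(x)>r$. In both cases $d(x,y)>r$.

Colour the rooms as given, using $0,\dots,n$. Let $c$ be the given colouring of the walls, using $1,\dots,n$. Give $x\in W_v$ the new colour

$$\begin{cases}c(x)&\text{if }\delta_v(x)\le a_v+c(x)\,r,\\ c(x)-1&\text{otherwise.}\end{cases}$$

Then for every $v\in V$, each point $x\in Y$ of colour $j$ satisfies

$$\delta_v(x)\le a_v+jr\qquad\text{or}\qquad\delta_v(x)>a_v+(j+1)r.$$

For $x\in W_v$, these are the cases $c(x)=j$ and $c(x)=j+1$. For $x\notin W_v$, they are the cases $\delta_v(x)\le a_v$ and $\delta_v(x)>a_v$. An $r$-chain of colour $j$ cannot pass from one alternative to the other. So $c$ is constant on its points in any one wall, and all its points outside the walls lie in a single room.

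Each maximal run of consecutive wall points of the chain lies in one wall, and therefore has diameter at most $D$. If such a run is the whole chain, we are done. Otherwise, deleting these runs leaves a monochromatic $(D+2r)$-chain in one room, which has diameter at most $D'$. Every deleted point is within $D+r$ of a remaining point. ∎

*Proof of Theorem 1.* For an integer $L\ge1$, let $C_o(L)=\{x\in C_o: |p(x)|<|o|+L\}$.

**First cut: for fixed $L$, the family $\{C_o(L)\}_{o\in T}$ has $\operatorname{asdim}\le n$.** Given $r$, cut $Y=C_o(L)$ using

$$V=\{v>o:\ |v|<|o|+L\},\qquad a_v=(|v|-|o|)\,w.$$

Condition (3) holds. By (1), the wall $W_v$ lies within $Lw$ of $E_v$.

The room $Y_v$ lies within $Lw$ of $X_v$. Indeed, a point $x\in Y_v\setminus X_v$ lies in $C_u$ for a child $u\in V$ of $v$. Since $x$ is assigned to $v$, we have $d(x,E_u)=\delta_u(x)\le a_u\le Lw$. Also $E_u\subset X_v$.

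By (N), the hypothesis on edge spaces supplies the $D$ in the Lemma, and the hypothesis on vertex spaces then supplies $D'$. Neither depends on $o$, so the Lemma proves the claim.

**Second cut: $\operatorname{asdim}X\le n$.** Given $r$, let $o$ be the root and cut $Y=X$ using

$$V=\{v:\ |v|\in\{w,2w,3w,\dots\}\},\qquad a_v=r.$$

Condition (3) holds. By (1), the wall $W_v$ lies within $w$ of $E_v$.

The room $Y_v$ lies in $C_v(2w)$. Indeed, let $x\in C_v$ with $|p(x)|\ge|v|+2w$. The ancestor $u\in V$ of $p(x)$ at depth $|v|+w$ satisfies $\delta_u(x)\ge w>a_u$ by (2). So $x$ is not assigned to $v$.

By (N), the hypothesis on edge spaces supplies $D$, and the first cut then supplies $D'$. The Lemma completes the proof. ∎

## 4. Proof of the Main Theorem

The hypotheses pass to subgroups, so we may assume that $G$ has a finite generating set $S$. Let $T$ be the tree. Choose a vertex $o$ and a finite subtree $F$ containing $o$ and $So$.

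Let $X$ be the graph whose vertices are the pairs $(g,u)$, with $g\in G$ and $u$ a vertex of $F$. Its edges have length one and join

* $(g,u)$ to $(g,v)$, for each edge $uv$ of $F$;
* $(g,so)$ to $(gs,o)$, for each $s\in S$.

This graph is connected and locally finite. The group $G$ acts freely on its vertices with finitely many orbits, so $g\mapsto(g,o)$ is a quasi-isometry. The equivariant map $p(g,u)=gu$ sends adjacent vertices to equal or adjacent vertices of $T$.

Let $\sigma$ be a vertex or an oriented edge of $T$, with stabiliser $G_\sigma$. If $(g,u)\in X_\sigma$, then $g^{-1}\sigma$ lies in $F$. This has two consequences.

* Up to translation, only finitely many of the sets $X_\sigma$ are nonempty.
* For each $\sigma$, the element $g$ lies in one of finitely many cosets $G_\sigma k$. So $X_\sigma$ lies in a bounded neighbourhood of $G_\sigma\times\{o\}$.

By (N), the hypotheses of Theorem 1 hold. Hence $\operatorname{asdim}G=\operatorname{asdim}X\le n$. ∎

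## 5. The other constructions of Bell and Dranishnikov

### Davis' construction

Let $M$ be a compact aspherical triangulated $k$-manifold with fundamental group $\pi$, and let $N$ be a flag triangulation of $\partial M$. In [1], $M$ is a regular neighbourhood of a finite $K(\pi,1)$ in $\mathbb R^k$. Davis' construction produces from $(M,N)$ a closed aspherical manifold. Call its fundamental group $\Gamma$.

Write $W(\Lambda)$ for the right-angled Coxeter group of a graph $\Lambda$. We use the standard description of $\Gamma$ [5, Chapter 11]: it is a finite-index subgroup of $W(\Lambda)\rtimes\pi$, where $\Lambda$ is the 1-skeleton of the preimage of $N$ in the universal cover of $M$.

**Corollary 2.** $\operatorname{asdim}\Gamma\le\max\{\operatorname{asdim}\pi,\,k\}$. *In particular, (C) holds.*

*Proof.* The graph $\Lambda$ is locally finite, and its cliques have at most $k$ vertices. The group $\pi$ acts freely on its vertices with finitely many orbits, and no edge joins two vertices of one orbit. We prove the bound for $G=W(\Lambda)\rtimes\pi$ for all triples $(\Lambda,\pi,k)$ with these properties. We use induction on $k$, and then on the number of orbits.

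If $\Lambda$ is empty, then $G=\pi$. Otherwise choose a vertex $s$ and put $G'=W(\Lambda\setminus\pi s)\rtimes\pi$. The neighbours of $s$ generate a subgroup $H\le G'$. It is the right-angled Coxeter group of a finite graph whose cliques have at most $k-1$ vertices. By induction, with the trivial group in place of $\pi$, we have $\operatorname{asdim}H\le k-1$.

Since $\pi$ acts freely, $G$ is obtained from $G'$ by adding the generator $s$ and the relations $s^2=1$ and $[s,H]=1$. Thus
$$G=G'*_H(H\times\mathbb Z/2).$$
Inequality (I) and the inductive bound for $G'$ finish the proof. ∎

### Infinitely many factors

Theorems 4 and 6 of [1] give the bound $2n+1$ for free and amalgamated products of groups $A_i$ with integer-valued norms $\|\cdot\|_i$. The norm of an element of the product is the least sum of the norms of the letters in a word representing it. We take a *common subgroup* $C$ of normed groups to be one on which the norms agree.

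**Corollary 3.** *If the family $\{A_i\}_{i\in I}$ has $\operatorname{asdim}\le n$, then $G=*_CA_i$ with this norm has $\operatorname{asdim}\le n+1$.*

*Proof.* Each $A_i$ embeds isometrically in $G$. Indeed, a word of two or more letters representing an element of $A_i$ is not reduced, so two adjacent letters can be merged without increasing the sum of the norms.

Let $X=G\sqcup(G\times I)$. Join $g$ to $(g,i)$ by an edge of length 1. For $1\ne a\in A_i$, join $(g,i)$ to $(ga,i)$ by an edge of length $\|a\|_i$. The projection $q\colon X\to G$ satisfies
$$d(qx,qy)\le d(x,y)\le3\,d(qx,qy)+2.$$

Map $X$ to the Bass–Serre tree of the star of groups with centre $C$ and leaves $A_i$, by $p(g)=gC$ and $p(g,i)=gA_i$. The map $q$ sends every vertex space and every edge space into a left coset of some $A_i$. So both families have $\operatorname{asdim}\le n$, and Theorem 1 applies with $n+1$ in place of $n$. ∎
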